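# The Separation Principle in Stochastic Control: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The separation principle is known to hold for linear systems and is generally expected to fail for nonlinear ones. We determine exactly when it holds among plants with nonlinear drift and additive martingale noise, observed through a nonlinear sensor in white noise. The drift must be linear, and the distance between two sensor readings must be unchanged when both states are translated by a reachable vector. For a controllable plant with finitely many channels, this leaves only linear measurements and quadrature phase measurements. With such sensors the control may change the observation filtration, yet certainty equivalence is optimal and the feedback loop has a unique strong solution. For every other system the principle fails already for Gaussian initial states. We obtain a corresponding classification for sensors that produce random counts.

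## I. Introduction

A standard way to build an output feedback controller is to estimate the state and pass the estimate to a law designed as if the state were known. The *separation principle* asserts that, for linear systems with quadratic cost, nothing is lost by doing so. Georgiou and Lindquist [1] traced this to the fact that well-posed feedback around a linear system leaves the information in the output unchanged, and they showed that Gaussian noise is not essential. In this paper we ask how essential linearity is. We list all systems, in a broad nonlinear class, for which the principle is valid.

Consider the system

$$
\begin{cases}
dx=b(x)\,dt+Bu\,dt+dw\\
dy=h(x)\,dt+dv,\qquad y(0)=0,
\end{cases}\tag{1}
$$

with state in $\mathbb R^n$ and a constant matrix $B\neq0$. The sensor $h$ takes values in $H=\mathbb R^p$ or, to accommodate images, in $H=\ell^2$. The maps $b$ and $h$ are continuously differentiable with bounded derivatives, and $b(0)=0$. The components of $v$ are independent standard Wiener processes. The noise $w$ is a càdlàg martingale with $w(0)=0$ and finite fourth moments. It may have jumps, and it may be degenerate. The initial state has law $\mu$ with mean $m$, and $x(0),w,v$ are independent.

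The problem is to minimize

$$
J(u)=E\Big\{\int_0^T(x'Qx+u'Ru)\,dt+x(T)'Sx(T)\Big\},\qquad Q,S\ge0,\quad R>0,\tag{2}
$$

over controls adapted to $\mathcal Y_t:=\sigma\{y(s);\,s\le t\}$. Put

$$
\hat x(t):=E\{x(t)\mid\mathcal Y_t\},\qquad \tilde x:=x-\hat x,\qquad \Sigma(t):=E\{\tilde x(t)\tilde x(t)'\}.\tag{3}
$$

By a *separated law* we mean a rule

$$
u(t)=k(T-t,\hat x(t)),\tag{4}
$$

where $k$ is continuous and grows at most linearly in its second argument, locally uniformly in the first. We do not require $k$ to be linear, or to solve the problem with complete state information. As in the classical theorem, the same $k$ is to serve for all initial laws.

Our main result, Theorem 9, says that every cost (2) has an optimal separated law if and only if $b(x)=Ax$ and

$$
|h(x+a)-h(z+a)|=|h(x)-h(z)|\qquad\text{for all }x,z\in\mathbb R^n\tag{5}
$$

and all $a$ in the reachable subspace $\mathcal R:=\operatorname{Im}[B,AB,\dots,A^{n-1}B]$. If $(A,B)$ is controllable and $H=\mathbb R^p$, this means that, in suitable orthonormal coordinates and up to an additive constant,

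$$
h(x)=\big(Cx,\ r_1\cos\alpha_1'x,\ r_1\sin\alpha_1'x,\ \dots,\ r_q\cos\alpha_q'x,\ r_q\sin\alpha_q'x\big).\tag{6}
$$

Two qualifications are in order. Necessity concerns the principle as a statement about a family of problems, so a separated law may still be optimal by accident for one initial law and one horizon. Also, our optimal loop is well-posed almost surely. We do not claim well-posedness for every sample path in the sense of [1].

Section II reviews earlier work, and Section III specifies the admissible controls. Section IV describes the sensors satisfying (5) and shows that feedback does not affect their accuracy. Section V proves the main results, and Section VI treats counting sensors.

## II. Historical remarks

Suppose that $b(x)=Ax$, and let

$$
\dot P=-A'P-PA+PBR^{-1}B'P-Q,\quad P(T)=S,\qquad K:=-R^{-1}B'P.\tag{7}
$$

Write $|z|_R^2:=z'Rz$. Itô's rule applied to $x'Px$ gives, as in [1],

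$$
\begin{aligned}
J(u)&=J_0+E\int_0^T|u-Kx|_R^2\,dt\\
&=J_0+E\int_0^T|u-K\hat x|_R^2\,dt+\int_0^T\operatorname{tr}(K'RK\Sigma)\,dt,
\end{aligned}\tag{8}
$$

where $J_0=E\{x(0)'P(0)x(0)+\int_0^T\operatorname{tr}(P\,d[w,w'])\}$ does not depend on $u$. The stochastic integral against $w$ has mean zero, since $\sup|x|$ and $w$ are square integrable. Thus the certainty equivalence law $u=K\hat x$ is optimal provided that it can be implemented and that the control has no *dual effect*, meaning no influence on $\Sigma$.

**Example 1.** For a linear sensor, the controller can subtract its own contribution from the output. Wonham [2], Lindquist [3] and Georgiou and Lindquist [1] identify classes of feedback laws for which $\mathcal Y_t$ is then the filtration of the uncontrolled output. This rules out a dual effect.

**Remark 2.** For linear plants with nonlinear sensors in discrete time, Bar-Shalom and Tse [4] stated that certainty equivalence holds if and only if there is no dual effect. Derpich and Yüksel [5] showed that the "only if" part is false for an individual problem, and gave a weaker sufficient condition. See also [6]. These conditions concern the controlled filter and do not say which sensors satisfy them.

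Some particular cases are known. Separation holds when the effect of the control is subtracted ahead of the nonlinearity [7], and for a photodetector array tracking a Gaussian beam [8]. It can fail for bilinear observations [9, Section 6]. We know of no earlier necessary and sufficient condition in terms of the coefficients of the system. Theorem 9 supplies one, and it shows that the equivalence proposed in [4] is true for (1) when both properties are required for all Gaussian initial laws.

**Example 3.** The mechanism of Example 1 does not cover all of (6). Let $dx=u\,dt$ be scalar, let $x(0)$ be nondegenerate Gaussian, and take $h(x)=e^{ix}\in\mathbb C=\mathbb R^2$. The outputs for $u\equiv1$ and $u\equiv0$ differ by $e^{ix(0)}\int_0^t(e^{is}-1)\,ds$. If they generated the same filtration, $e^{ix(0)}$ would be known exactly at time $t>0$. This is impossible by (9) below. Hence the filtration depends on the control, although separation will be seen to hold.

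## III. Closed-loop systems and their filters

Subtracting a known drift from $y$, we assume $h(0)=0$. Let $x_0$ be the state process for $u=0$, and let $\Pi$ be its law on the space of càdlàg paths. The path $x_0$ and the pair $(x(0),w)$ determine each other causally. Filtrations are completed, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

**Definition 4.** An *admissible control* is a process $u$, together with a solution of (1) on some probability space, such that

- $x_0$ has law $\Pi$;
- $v$ is a Wiener process for $\mathcal F_t:=\sigma\{x_0(s);\,s\le T\}\vee\mathcal Y_t$;
- $u$ is progressively measurable for $\{\mathcal Y_t\}$ and $E\int_0^T|u|^2dt<\infty$.

A separated law is *optimal* if some optimal admissible control satisfies (4).

This class contains every finite-energy strong solution of a feedback loop, and hence those produced by the well-posed laws of [1].

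We recall two facts from filtering theory. Let $x^\omega$ be the state produced by the realized control when $x_0=\omega$. The Kallianpur–Striebel formula states that the conditional law of $x_0$ given $\mathcal Y_t$ has $\Pi$-density proportional to

$$
\Lambda_t(\omega)=\exp\Big(\int_0^t\langle h(x^\omega),dy\rangle-\frac12\int_0^t|h(x^\omega)|^2ds\Big).\tag{9}
$$

See [10, Chapter 7]. Indeed, write $u=\pi(y)$ and stop when $\int|u|\,dt$ reaches a level $N$. The drift of $y$ is then bounded for each $\omega$. By Girsanov's theorem, before the stopping time $(x_0,y)$ has density $\Lambda_t$ with respect to the product of $\Pi$ and Wiener measure. Now let $N\to\infty$. This also shows that $\pi$ determines the law of $(x_0,y)$, and that $y$ does not anticipate $w$, as needed in (8).

Secondly, if $\varphi$ is $\mathcal F_0$-measurable, $\|\varphi\|_4<\infty$ and $\sup_t\|x(t)\|_4<\infty$, then [11]

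$$
E\{\varphi\mid\mathcal Y_t\}=E\varphi+\int_0^t\operatorname{Cov}\big(\varphi,h(x(s))\mid\mathcal Y_s\big)\,d\bar v(s),\tag{10}
$$

where the innovation $d\bar v=dy-E\{h(x)\mid\mathcal Y_t\}dt$ is a Wiener process. Formula (10) follows from (9) by Itô's rule. Both formulas hold for $H=\ell^2$, using Girsanov's theorem for cylindrical Wiener processes [12].

Fix $\mu$ with finite fourth moments. Call a family of admissible controls on horizons $T\le1$ *bounded* if $\|u(t)\|_4$ is uniformly bounded. Uniformly over such a family, as $t\to0$,

$$
x(t)\to x(0)\ \text{ in }L^4,\qquad E\{\varphi(x(0))\mid\mathcal Y_t\}\to\int\varphi\,d\mu\ \text{ in }L^q\tag{11}
$$

for each $\varphi\in L^q(\mu)$, $1\le q<\infty$. The second limit follows from (10) for bounded $\varphi$, and then by approximation.

The controls (4) with a fixed $k$ form a bounded family. To see this, use $|x(t)-x_0(t)|\le C\int_0^t|u|\,ds$ to obtain

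$$
|u(t)|\le C\Big(1+E\{|x_0(t)|\mid\mathcal Y_t\}+\int_0^t|u|\,ds\Big),
$$

and apply Gronwall's inequality on each path.

## IV. Helical sensors and a key lemma

**Definition 5.** The sensor $h$ is *helical along* a subspace if (5) holds for all $a$ in that subspace.

The translations satisfying (5) form a group, so there is a largest such subspace. We denote it by $\mathcal S$ and write $z^\perp$ for the orthogonal projection of $z$ on $\mathcal S^\perp$. For $n=1$, helical maps are the screw lines of von Neumann and Schoenberg [13]. The following description is classical.

**Lemma 6.** *There is a strongly continuous group of orthogonal operators $U(a)$ on $H$, $a\in\mathcal S$, such that*

$$
h(x+a)=U(a)h(x)+h(a).\tag{12}
$$

*If $H=\mathbb R^p$, then $\mathcal S=\mathbb R^n$ exactly when $h$ has the form (6).*

*Proof.* By (5) and polarization, $h(x)\mapsto h(x+a)-h(a)$ preserves inner products. It extends to a linear isometry $U(a)$ of the closed span of the range of $h$. These isometries form a group, and they depend continuously on $a$. Let them act as the identity on the orthogonal complement.

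If $\mathcal S=\mathbb R^n$ and $H=\mathbb R^p$, then $H$ splits into a fixed subspace and planes on which $U(a)$ is multiplication by $e^{i\alpha'a}$, $\alpha\ne0$. On the fixed subspace, (12) makes $h$ additive, hence linear. On each plane, the symmetry of (12) in $x$ and $a$ gives $(e^{i\alpha'a}-1)h(x)=(e^{i\alpha'x}-1)h(a)$. Thus this component of $h$ is a multiple of $e^{i\alpha'x}-1$. Conversely, (6) satisfies (5). ∎

The next lemma replaces invariance of the filtration. The controller removes its own contribution from the output by a subtraction followed by a rotation. The rotation changes the noise, but preserves its law.

**Lemma 7.** *Let $b(x)=Ax$ and $\mathcal R\subset\mathcal S$. For an admissible control, put $\xi:=x-x_0$ and*

$$
d\check y:=U(\xi)^*\big(dy-h(\xi)\,dt\big).\tag{13}
$$

*Then $(x_0,\check y)$ has the law of the uncontrolled system, and*

$$
\hat x(t)=\xi(t)+E\{x_0(t)\mid\check y(s),\,s\le t\}.
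$$

*In particular, $\Sigma$ does not depend on the control.*

*Proof.* The process $\xi(t)=\int_0^te^{A(t-s)}Bu\,ds$ is adapted to $\{\mathcal Y_t\}$ and takes values in $\mathcal R$. By (12),

$$
d\check y=h(x_0)\,dt+U(\xi)^*dv.
$$

By Lévy's theorem, the last term defines an $\{\mathcal F_t\}$-Wiener process, which is therefore independent of $x_0$. Inserting (12) into (9) gives

$$
\Lambda_t(\omega)=c_t\exp\Big(\int_0^t\langle h(\omega),d\check y\rangle-\frac12\int_0^t|h(\omega)|^2ds\Big),
$$

with $c_t$ free of $\omega$. After normalization, this is the filter of the uncontrolled system evaluated at $\check y$. ∎

## V. The separation principle

We first prove sufficiency, for which second moments of $x(0)$ and $w$ are enough.

**Theorem 8.** *Let $b(x)=Ax$ and let $h$ be helical along $\mathcal R$. For every cost (2) and every initial law with finite second moments, there is an optimal admissible control, unique in law, and it satisfies $u=K\hat x$. It is given by a nonanticipating feedback law $u=\pi(y)$ whose loop has a strong solution, pathwise unique among admissible solutions.*

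*Proof.* By (8) and Lemma 7, it suffices to construct an admissible control with $u=K\hat x$ and to show that it has the stated properties.

Start from an uncontrolled system $(x_0,\check y)$ with output filtration $\{\check{\mathcal Y}_t\}$. Set $\hat x_0(t):=E\{x_0(t)\mid\check{\mathcal Y}_t\}$ and

$$
\dot\xi=A\xi+Bu,\quad\xi(0)=0,\qquad u=K(\xi+\hat x_0),\qquad dy=U(\xi)\,d\check y+h(\xi)\,dt.
$$

Then $x=x_0+\xi$ and $y$ satisfy (1), and $u$ has finite energy. By Lemma 7, every admissible control with $u=K\hat x$ arises in this way, which gives uniqueness in law. We must show that $\xi$ is adapted to $\{\mathcal Y_t\}$. Then (13) gives $\mathcal Y_t=\check{\mathcal Y}_t$ and $u=K\hat x$. This is an inversion problem of the kind treated in [14], and we solve it with a relative entropy bound in the spirit of [15].

For a $\{\check{\mathcal Y}_t\}$-adapted drift $g(t,\omega)$, replace $h(x^\omega)$ by $g$ in (9), normalize to a probability density, and let $f_t[g]\in L^2(\Pi)$ be its square root. The choice $g_*(t,\omega)=h(\omega(t)+\xi(t))$ gives the conditional law of $x_0$ given $\check{\mathcal Y}_t$. Let $L$ be the stochastic exponential of $\int\langle (g-g_*)(s,x_0),dv\rangle$. The expected relative entropy of $f_t[g_*]^2$ with respect to $f_t[g]^2$ is

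$$
-E\log L_t+E\log E\{L_t\mid\check{\mathcal Y}_t\},
$$

and the second term is nonpositive. Since relative entropy dominates the squared Hellinger distance,

$$
E\big\|f_t[g]-f_t[g_*]\big\|^2_{L^2(\Pi)}\le\frac12E\int_0^t|g-g_*|^2(s,x_0)\,ds.\tag{14}
$$

Let $\omega^*:=\sup_t|\omega(t)|$, and let $p_N$ be the metric projection of $L^2(\Pi)$ onto the closed convex set $\{f:\|f\|\le1,\ \|\omega^*f\|\le N\}$. The map

$$
M_t(f):=\int\omega(t)\,(p_Nf)^2\,d\Pi
$$

is bounded by $N$ and has Lipschitz constant $2N$. Moreover, $M_t(f_t[g_*])=\hat x_0(t)$ before the time $\tau_N$ at which $E\{(x_0^*)^2\mid\check{\mathcal Y}_t\}$ first exceeds $N^2$. By Doob's inequality, $\mathbb P(\tau_N>T)\to1$.

Starting from $\xi^0=0$, define

$$
\dot\xi^{i+1}=(A+BK)\xi^{i+1}+BKM_t(f_t[g^i]),\quad\xi^{i+1}(0)=0,\qquad g^i:=h(\omega+\xi^i).\tag{15}
$$

Each $\xi^i$ is adapted to $\{\mathcal Y_t\}$. Apply (14) to the drift that equals $g^i$ before $\tau_N$ and $g_*$ afterwards. For $d_i(t):=E\{|\xi^i(t)-\xi(t)|^2;\ t<\tau_N\}$ we obtain

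$$
d_{i+1}(t)\le C_N\int_0^td_i(s)\,ds.
$$

Hence $\sum_id_i(t)<\infty$, and $\xi^i(t)\to\xi(t)$ almost surely on $\{t<\tau_N\}$. Letting $N\to\infty$ shows that $\xi(t)$ is $\mathcal Y_t$-measurable. Thus $u=\pi(y)$ for a nonanticipating $\pi$.

To see that the solution is strong, adjoin at time zero an independent path $\bar\omega$ with law $\Pi$. Put $dv^\circ:=dy-h(\bar\omega+\xi)\,dt$, and repeat (15) with

$$
g^i:=h(\omega+\xi^i)-h(\bar\omega+\xi^i)+h(\bar\omega+\xi).
$$

Up to a factor free of $\omega$, the weight (9) for this drift equals the weight for the drift $h(\omega+\xi^i)$ and the observation $h(\bar\omega+\xi^i)\,dt+dv^\circ$. Hence each $\xi^i$ is adapted to $(\bar\omega,v^\circ)$. The same estimate applies, so $\xi$ is adapted to $(\bar\omega,v^\circ)$ too.

By (9), the joint law of $(x_0,\check y)$ is equivalent to the product of its marginals. The conclusion therefore remains true for $\bar\omega=x_0$, in which case $v^\circ=v$. So $y$ is a nonanticipating function of $(x_0,v)$. Any other admissible solution of the loop has the same law of $(x_0,v,y)$, and is thus the same function of $(x_0,v)$. ∎

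We now state the main result.

**Theorem 9.** *For the system (1), the following are equivalent.*

*(i) $b(x)=Ax$, and $h$ is helical along $\mathcal R$.*

*(ii) For every $(Q,R,S)$ there is a separated law that is optimal for every horizon and every initial law with finite second moments.*

*(iii) For $Q=0$, $R=I$ and every $S\ge0$ there is a separated law that is optimal, for each nondegenerate Gaussian initial law, on all sufficiently short horizons.*

*(iv) $b$ is linear, and for each nondegenerate Gaussian initial law $\Sigma$ is the same for all admissible controls.*

*If $b$ is known to be linear, it suffices to assume (iii) for a single cost $(Q,R,S)$ with $B'S\neq0$.*

The proof requires three lemmas. The first varies a control by a change of measure, as in the maximum principle for partial observations [16]. Its last assertion will let us pass from the range of $B$ to all of $\mathcal R$.

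**Lemma 10.** *Let $u$ be admissible with $\sup_t\|u(t)\|_4<\infty$, and let $\phi$ be bounded and progressively measurable for $\{\mathcal Y_t\}$. Define*

$$
\dot\zeta=Db(x)\zeta+B\phi,\quad\zeta(0)=0,\qquad Z(t):=\int_0^t\langle Dh(x)\eta,dv\rangle,\tag{16}
$$

*with $\eta=\zeta$. Then $u+\varepsilon\phi$ is admissible under a measure $L^\varepsilon\mathbb P$, with output filtration $\{\mathcal Y_t\}$ and state $x^\varepsilon$, where*

$$
(x^\varepsilon-x)/\varepsilon\to\zeta\ \text{ boundedly},\qquad (L^\varepsilon-1)/\varepsilon\to Z(T)\ \text{ in }L^2.
$$

*If $b$ is linear and $\phi$ is deterministic, one may take $\eta=\zeta^\perp$ instead.*

*Proof.* Let $x^\varepsilon$ solve the state equation with control $u+\varepsilon\phi$. Then $|x^\varepsilon-x|\le C|\varepsilon|$, and the first limit holds. Let $L^\varepsilon$ be the terminal value of the stochastic exponential of $\int\langle h(x^\varepsilon)-h(x),dv\rangle$. Under $L^\varepsilon\mathbb P$, the $\mathcal F_0$-measurable path $x_0$ keeps its law, and $y-\int h(x^\varepsilon)dt$ is a Wiener process. The second limit follows from Itô's isometry and bounded convergence.

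In the linear case $x^\varepsilon=x+\varepsilon\zeta$. Use $x+\varepsilon\zeta^\perp$ in place of $x^\varepsilon$ in the density, set $a:=\varepsilon(\zeta-\zeta^\perp)\in\mathcal S$, and define the new output by

$$
dy^\varepsilon:=U(a)\,dy+h(a)\,dt.
$$

By (12), its drift is $h(x^\varepsilon)$. Since $a$ is deterministic, $y^\varepsilon$ and $y$ generate the same filtration. ∎

For $\beta\in\mathbb R^n$ and a symmetric matrix $W$, define

$$
\kappa(x,z):=\big\langle h(x)-h(z),\,(Dh(x)-Dh(z))\beta\big\rangle,
$$

$$
F_W(\mu):=\iint(x-m)'W(z-m)\,\kappa(x,z)\,\mu(dx)\,\mu(dz).
$$

Since $2\kappa$ is the derivative of $|h(x+s\beta)-h(z+s\beta)|^2$ at $s=0$, we have $\beta\in\mathcal S$ exactly when $\kappa\equiv0$.

**Lemma 11.** *Let $b$ be linear, and let $Z$ be as in (16) with a deterministic*

$$
\eta(t)=\frac{t^j}{j!}\beta+O(t^{j+1}).\tag{17}
$$

*Then, as $t\to0$, uniformly over a bounded family of controls and over bounded $W$,*

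$$
E\{\tilde x(t)'W\tilde x(t)\,Z(t)\}=\frac{t^{j+1}}{(j+1)!}\big(F_W(\mu)+o(1)\big).\tag{18}
$$

*Proof.* Put $X:=x_0(t)-Ex_0(t)$ and $\hat X:=E\{X\mid\mathcal Y_t\}$, so that $\tilde x(t)=X-\hat X$. Let $\Gamma:=\operatorname{Cov}(x(0),h(x(0)))$.

Apply (10) with $\varphi=X$. By (11), the integrand tends to $\Gamma$ in $L^2$. Since $\|\bar v(t)-v(t)\|_2=O(t)$, we get

$$
\hat X=\Gamma v(t)+o(t^{1/2})\quad\text{in }L^2.
$$

Also $\|\hat X\|_4\to0$ by (11), and $\|Z(t)\|_4=O(t^{j+1/2})$.

Now expand the quadratic form. First, $E\{X'WXZ(t)\}=0$, because $X$ is $\mathcal F_0$-measurable. Next,

$$
|E\{\hat X'W\hat XZ(t)\}|\le C\|\hat X\|_2\|\hat X\|_4\|Z(t)\|_4=o(t^{j+1}).
$$

Finally, Hölder's inequality and Itô's isometry give

$$
\begin{aligned}
-2E\{X'W\hat XZ(t)\}&=-2\int_0^tE\{(x(0)-m)'W\Gamma Dh(x(s))\eta(s)\}\,ds+o(t^{j+1})\\
&=-\frac{2t^{j+1}}{(j+1)!}\iint(x-m)'W(z-m)\langle h(z),Dh(x)\beta\rangle\,d\mu\,d\mu+o(t^{j+1}).
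\end{aligned}
$$

This is (18). Indeed, the two terms of $\kappa$ that depend on only one variable contribute nothing to $F_W$, and the two mixed terms contribute equally. ∎

**Lemma 12.** *Let $W\ge0$, $W\ne0$. If $F_W(\mu)=0$ for every Gaussian $\mu$, then $\beta\in\mathcal S$.*

The proof is in the Appendix.

*Proof of Theorem 9.* Theorem 8 and Lemma 7 show that (i) implies (ii) and (iv). Clearly (ii) implies (iii).

*Step 1: (iii) implies that $b$ is linear.* Let $u$ be an optimal control of the form (4), and write $c:=\int_0^T|u|^2dt+x(T)'Sx(T)$. Differentiating the cost along the family in Lemma 10 gives

$$
2E\int_0^Tu'\phi\,dt+2E\{x(T)'S\zeta(T)\}+E\{cZ(T)\}=0.
$$

Choose $\theta$ with $d:=B\theta\ne0$. Take $\phi=\tau^{-1}1_{[0,\tau]}\theta$ and let $\tau\to0$. We call this limit an *impulse* $\theta$. By (11), the first term tends to $2\theta'k(T,m)$. In the other two terms, $\zeta$ becomes the solution of $\dot\zeta=Db(x)\zeta$, $\zeta(0)=d$.

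Now let $T\to0$. The variable $c$ differs by $O(T)$ in $L^2$ from the $\mathcal F_0$-measurable variable $x_0(T)'Sx_0(T)$. Hence $E\{cZ(T)\}=O(T^{3/2})$. Furthermore, in $L^2$,

$$
\begin{aligned}
\zeta(T)&=d+T\,Db(x(0))d+o(T),\\
x(T)&=x(0)+w(T)+T\big(b(x(0))+Bk(0,m)\big)+o(T).
\end{aligned}
$$

Since $Ew(T)=0$ and $\|w(T)\|_2\to0$, it follows that

$$
-\theta'k(T,m)=m'Sd+T\Big(d'SBk(0,m)+\int\psi\,d\mu\Big)+o(T),
$$

where $\psi$ is the derivative of $x'Sb(x)$ in the direction $d$.

Thus $\int\psi\,d\mu$ depends only on the mean of $\mu$. Letting the covariance vanish shows that it equals $\psi(m)$. By continuity, this also holds for Gaussian laws supported on lines. On each line $\psi$ is therefore fixed by the heat semigroup, so $\psi$ is affine.

Take $S=qq'$ with $q'd=1$, and put $s:=q'x$. Integrating $\psi$ in the direction $d$ from the hyperplane $q'x=0$ gives

$$
s\,q'b(x)=\int_0^s\psi(x-rd)\,dr=s\,\psi(x-sd/2).
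$$

So $q'b$ is affine. These vectors $q$ span $\mathbb R^n$, and $b(0)=0$. Hence $b(x)=Ax$.

*Step 2: the sensor is helical.* Fix a cost with $B'S\neq0$ for which (iii) holds. Suppose that $\mathcal R\not\subset\mathcal S$. Let $j$ be the least integer with $\operatorname{Im}A^jB\not\subset\mathcal S$, and choose $\theta$ so that

$$
\beta:=(A^jB\theta)^\perp\ne0.\tag{19}
$$

Let $u$ be an optimal control of the form (4), and put $e:=u-K\hat x$. Given a bounded $\{\mathcal Y_t\}$-progressive process $\chi$, solve $\dot\zeta=(A+BK)\zeta+B\chi$, $\zeta(0)=0$, and apply Lemma 10 with $\phi=\chi+K\zeta$. This changes $u-Kx$ by $\varepsilon\chi$. By the first line of (8), optimality gives

$$
2E\int_0^T\chi'Re\,dt+E\Big\{Z(T)\int_0^T|u-Kx|_R^2\,dt\Big\}=0.\tag{20}
$$

Write $\|\chi\|^2:=E\int_0^T|\chi|^2dt$. We have $\|Z(T)\|_2\le CT\|\chi\|$, and the integral multiplying $Z(T)$ is $O(T)$ in $L^2$. Since $\chi$ is arbitrary,

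$$
\|e\|=O(T^2).
$$

Next, take for $\chi$ the impulse $\theta$, using $\eta=\zeta^\perp$. In the limit,

$$
\zeta(t)=e^{At}B\theta+\int_0^te^{A(t-s)}BK(s)\zeta(s)\,ds.
$$

By the minimality of $j$, the function $\eta$ satisfies (17), uniformly for $T\le1$. Since $Z$ is a martingale, (20) becomes

$$
-2\theta'R\big(k(T,m)-K(0)m\big)=\int_0^TE\{|e-K\tilde x|_R^2\,Z(t)\}\,dt.
$$

The terms containing $e$ contribute at most

$$
C\|e\|\,T^{1/2}\sup_{t\le T}\|Z(t)\|_4=O(T^{j+5/2}).
$$

Also $K'RK=W+O(T)$, where $W:=SBR^{-1}B'S\ne0$. Lemma 11 therefore yields

$$
-2\theta'R\big(k(T,m)-K(0)m\big)=\frac{T^{j+2}}{(j+2)!}\big(F_W(\mu)+o(1)\big).
$$

The left side depends on $\mu$ only through $m$, so the same is true of $F_W(\mu)$. But $F_W$ is continuous in the covariance and vanishes at point masses. Hence it vanishes for all Gaussian laws. Lemma 12 gives $\beta\in\mathcal S$, contradicting (19).

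*Step 3: (iv) implies (i).* Suppose again that $\mathcal R\not\subset\mathcal S$, and choose $j,\theta,\beta$ as in (19). Apply Lemma 10 with $u=0$, $\phi\equiv\theta$ and $\eta=\zeta^\perp$. Now (17) holds with $j+1$ in place of $j$.

Under $L^\varepsilon\mathbb P$, the variable $\hat x(t)+\varepsilon\zeta(t)$ is a $\mathcal Y_t$-measurable estimate of $x^\varepsilon(t)$ with error $\tilde x(t)$. By (iv),

$$
E\{L^\varepsilon|\tilde x(t)|^2\}\ge\operatorname{tr}\Sigma(t),
$$

with equality at $\varepsilon=0$. Hence $E\{|\tilde x(t)|^2Z(t)\}=0$. Lemmas 11 and 12 with $W=I$ again contradict (19). ∎

**Example 13.** Suppose that $(A,B)$ is controllable. By (6), a sensor with a single channel admits separation only if it is affine. For the phase tracking problem $dx=u\,dt+dw$, separation fails with the single mixer $h(x)=\sin x$. It holds with the quadrature pair $h(x)=(\cos x,\sin x)$, for every martingale $w$ considered here.

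**Example 14.** Let $H=L^2(\mathbb R^n)$, and let $h(x)=\varphi(\cdot-x)$ be the image of an object at position $x$, where $\varphi$ and its gradient are square integrable. This sensor is helical. Thus, for a linear plant, certainty equivalence is exactly optimal when such images are observed in white noise.

## VI. The separation principle for counting sensors

We now replace $y$ by a sequence of counts. A count with mark $z$ occurs at rate $\lambda(x,z)$. What it says about the state is the function $\ell=\lambda(\cdot,z)/\lambda(0,z)$, so we take this function as the mark.

Fix a constant $C_0$. Let $\mathcal M$ consist of the positive $C^1$ functions $\ell\not\equiv1$ with $\ell(0)=1$ and $|\nabla\log\ell|\le C_0$, with the sigma field generated by evaluations. Let $\nu$ be a measure on $\mathcal M$ with

$$
\bar\lambda(x):=\int\ell(x)\,\nu(d\ell)\le C_0\qquad\text{for all }x.
$$

The observation is a point process $(t_i,\ell_i)$ generating $\{\mathcal Y_t\}$. In Definition 4, the condition on $v$ is replaced by the requirement that this process have $\{\mathcal F_t\}$-intensity $\ell(x(t-))\,\nu(d\ell)$. The likelihood (9) becomes [17]

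$$
\Lambda_t(\omega)=\exp\Big(-\int_0^t\bar\lambda(x^\omega)\,ds\Big)\prod_{t_i\le t}\ell_i(x^\omega(t_i)).\tag{21}
$$

Put $\tau_a\ell:=\ell(\cdot+a)/\ell(a)$, and let $\nu_a$ be the image of $\ell(a)\,\nu(d\ell)$ under $\tau_a$. We call the sensor *stationary along* a subspace if $\nu_a=\nu$ for all $a$ in it. In this section $\mathcal S$ is the largest such subspace.

**Theorem 15.** *Theorem 9 holds for counting sensors, with "helical" replaced by "stationary" and "nondegenerate Gaussian" replaced by "finitely supported." When the equivalent conditions hold, the optimal control is $u=K\hat x$.*

We need counterparts of Lemmas 11 and 12. For finitely supported $\mu$, let $m_\ell:=\int x\ell\,d\mu\big/\int\ell\,d\mu$, and redefine

$$
F_W(\mu):=\iint\big(|x-m_\ell|_W^2-|x-m|_W^2\big)\,\beta'\nabla\ell(x)\,\mu(dx)\,\nu(d\ell),
$$

$$
Z(t):=\sum_{t_i\le t}\eta(t_i)'\nabla\log\ell_i(x(t_i))-\int_0^t\eta'\nabla\bar\lambda(x)\,ds.
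$$

The limits (11) remain valid, because given $x_0$ there is no count before $t$ with probability $1-O(t)$.

**Lemma 16.** *With these definitions, the expansion (18) holds.*

*Proof.* With $X$ and $\hat X$ as before, put $\Delta:=|X-\hat X|_W^2-|X|_W^2$. The left side of (18) equals $E\{\Delta Z(t)\}$, and $\|\Delta\|_2\to0$.

The integral in $Z(t)$ is $O(t^{j+1})$, so it contributes $o(t^{j+1})$. The number $n_t$ of counts satisfies $\|n_t1_{\{n_t\ge2\}}\|_2=O(t)$. Hence the sum in $Z(t)$ contributes $o(t^{j+1})$ on $\{n_t\ge2\}$.

On $\{n_t=1\}$, the time $s$ of the count, the path $x_0=\omega$ and the mark $\ell$ have distribution $ds\,\rho_{s,t}(d\omega,d\ell)$, where

$$
\rho_{s,t}=\ell(\omega(s)+\xi(s))\,(1+O(t))\,\Pi(d\omega)\,\nu(d\ell).
$$

Here $\xi(s)=O(s)$ is the deterministic displacement produced by the control before the first count. Since $\int|\ell(x)-\ell(z)|\,d\nu\le C\min\{1,|x-z|\}$, these measures converge in total variation to $\rho:=\ell(\omega(0))\,\Pi(d\omega)\,\nu(d\ell)$.

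Their first marginals are bounded by $C_0\Pi$. Thus $X$ is bounded in $L^4(\rho_{s,t})$, and so is $\hat X$, which is its conditional mean given $\ell$. It follows that $\hat X\to m_\ell-m$ in $\rho$-measure and, by uniform integrability,

$$
\int\Delta\,\beta'\nabla\log\ell(x(s))\,d\rho_{s,t}\to F_W(\mu),
$$

uniformly in $s\le t$. Using (17) and integrating over $s$ proves the lemma. ∎

**Lemma 17.** *Let $W\ge0$, $W\ne0$. If $F_W(\mu)=0$ for every finitely supported $\mu$, then $\beta\in\mathcal S$.*

*Proof.* Define

$$
G_\nu(\mu):=\int\frac{\big|\int(x-m)\ell\,d\mu\big|_W^2}{\int\ell\,d\mu}\,\nu(d\ell).
$$

The integrand equals $-\min_c\int(|x-c|_W^2-|x-m|_W^2)\ell\,d\mu$, and the minimum is attained at $m_\ell$. Hence $-F_W(\mu)$ is the derivative of $G_\nu$ as $\mu$ is translated in the direction $\beta$. Translating $\mu$ by $a$ has the same effect on $G_\nu$ as replacing $\nu$ by $\nu_a$. Thus $G_{\nu_a}=G_\nu$ for all $a\in\mathbb R\beta$, and it remains to show that $G_\nu$ determines $\nu$.

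Take $\mu=(1-\sum p_i)\delta_0+\sum_{i=1}^Np_i\delta_{x_i}$, and put $r_i:=\ell(x_i)-1$. These variables are bounded, and

$$
G_\nu(\mu)=\int\frac{\big|\sum p_ir_ix_i-(p\cdot r)\sum p_ix_i\big|_W^2}{1+p\cdot r}\,d\nu.
$$

Expand at $p=0$. For $N\ge2$, the coefficient of $p_1\cdots p_N$ is

$$
(-1)^N(N-2)!\,\Big(\sum_{i\ne l}x_i'Wx_l\Big)\int r_1\cdots r_N\,d\nu,
$$

plus terms involving moments of $r$ of order at least two and less than $N$. The factor in parentheses is nonzero for a dense set of $(x_1,\dots,x_N)$. By induction and continuity, $G_\nu$ determines all moments of $r$ of order at least two, repeated points being allowed.

It therefore determines the compactly supported measure $|r|^2\,\nu(r\in\cdot)$, and hence the distribution of $r$ away from zero. Let the $x_i$ run through a dense sequence. Since $\ell\not\equiv1$ on $\mathcal M$, this determines $\nu$. ∎

*Proof of Theorem 15.* For $a\in\mathcal S$, the map $\tau_a$ carries the intensity $\ell(x+a)\,\nu(d\ell)$ to $\ell(x)\,\nu(d\ell)$. In particular, $\bar\lambda(x+a)=\bar\lambda(x)$. This takes the place of (12).

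Assume (i), and replace each observed mark $\ell_i$ by $\tau_{\xi(t_i)}\ell_i$. The new record has intensity $\ell(x_0)\,\nu(d\ell)$, and (21) is proportional to its uncontrolled likelihood. So Lemma 7 holds.

To construct the optimal control, start from an uncontrolled record, define $\xi$ and $u$ as in Theorem 8, and transform the marks by $\tau_{-\xi(t_i)}$. Since $\xi(t_i)$ depends only on earlier counts, the uncontrolled marks can be recovered one at a time. Thus $u$ is admissible and equals $K\hat x$. This proves (ii), (iii) and (iv).

For the converse, Lemma 10 holds with

$$
L^\varepsilon=\exp\Big(-\int_0^T\big(\bar\lambda(x^\varepsilon)-\bar\lambda(x)\big)dt\Big)\prod_i\frac{\ell_i(x^\varepsilon(t_i))}{\ell_i(x(t_i))}.
$$

Differentiability in $L^2$ follows because the number of counts has all exponential moments. For the last assertion of that lemma, use $x+\varepsilon\zeta^\perp$ in the density and transform the marks by $\tau_{-a}$.

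Apart from Lemmas 10–12, Steps 1–3 use only that $Z$ is a martingale, that $\|Z(T)\|_2^2\le CE\int_0^T|\eta|^2dt$, and that $\|Z(t)\|_4=O(t^j)$ under (17). All three facts hold here. In Step 1, the identity $\int\psi\,d\mu=\psi(m)$ for two-point laws shows directly that $\psi$ is affine. Lemmas 16 and 17 replace Lemmas 11 and 12. ∎

**Example 18.** A uniform detector array, with $\lambda(x,z)=\varphi(x-z)$ and Lebesgue measure on the marks $z\in\mathbb R^n$, is stationary. Separation, established in [8] for a Gaussian beam, thus holds for every positive integrable $C^1$ profile $\varphi$ with bounded logarithmic gradient.

In contrast, suppose that $\nu$ has finitely many atoms and is stationary along $\mathcal R$. By continuity, $\tau_a$ fixes each atom, and comparing masses gives $\ell(a)=1$. Hence $\ell(x+a)=\ell(x)$ for $a\in\mathcal R$. For a controllable plant, no finite bank of informative counters in our class admits separation.

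## VII. Conclusions

For the systems considered here, the separation principle is equivalent to linearity of the plant together with a symmetry of the sensor: moving the state in a reachable direction must not change how well the sensor distinguishes states. Linear sensors have this symmetry, as do quadrature phase detectors, cameras and uniform detector arrays. Invariance of the observation filtration, which underlies the linear theory, is not necessary. State-dependent noise, sensors with memory, and correlation between plant and sensor noise lie outside the present classification.

## Appendix: Proof of Lemma 12

The kernel $\kappa$ is continuous and symmetric, grows at most linearly, and vanishes on the diagonal. Restrict it to a line whose direction $d$ satisfies $d'Wd>0$, and identify the line with $\mathbb R$. Let $\gamma_s$ be the centered Gaussian density with variance $s$, and put

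$$
\Phi(m,s):=\iint\kappa(x,z)\,\gamma_s(x-m)\,\gamma_s(z-m)\,dx\,dz.
$$

Differentiating the densities gives

$$
\partial_s\Phi-\tfrac12\partial_m^2\Phi=-\frac1{s^2}\iint(x-m)(z-m)\,\kappa(x,z)\,\gamma_s(x-m)\,\gamma_s(z-m)\,dx\,dz.
$$

The right side is zero by hypothesis. Moreover, $\Phi$ has polynomial growth and tends to $\kappa(m,m)=0$ locally uniformly as $s\to0$. Uniqueness for the heat equation gives $\Phi\equiv0$.

In the variables $c=(x+z)/2$ and $r=(x-z)/2$, this reads

$$
\int\gamma_{s/2}(c-m)\Big[\int\kappa(c+r,c-r)\,\gamma_{s/2}(r)\,dr\Big]dc=0\qquad\text{for all }m\text{ and }s>0.
$$

Convolution with a Gaussian is injective on functions of polynomial growth, so the bracket vanishes for all $c$ and $s$. The function $r\mapsto\kappa(c+r,c-r)$ is even. Uniqueness for the Laplace transform in the variable $r^2$ shows that it is zero.

Thus $\kappa(x,z)=0$ whenever $(x-z)'W(x-z)>0$. Such pairs are dense, so $\kappa\equiv0$ and $\beta\in\mathcal S$. ∎
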